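\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Extending intrinsic Lipschitz graphs by convexity]{Extending low-dimensional intrinsic Lipschitz graphs in Heisenberg groups by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

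\begin{document}

\begin{abstract}
Di Donato and F\"assler proved that an intrinsic Lipschitz function defined on a subset of a $k$-dimensional horizontal subgroup of $\He^n$ extends to the whole subgroup. We give a short, self-contained proof. To each point of $\He^n$ we attach an affine function, and the extended graph consists of the points whose affine functions support one explicit convex function. The argument treats all $1\leq k\leq n$ at once, uses no other extension theorem, and yields a constant independent of $k$ and $n$. As an application, we also recover the corona decomposition of $1$-dimensional intrinsic Lipschitz graphs.
\end{abstract}

\maketitle

\section{Introduction}

The setting of this note is the \emph{Heisenberg group} $\He^n=\R^{2n}\times\R$, with product
\[
(\zeta,t)\cdot(\zeta',t')=\bigl(\zeta+\zeta',\,t+t'+\tfrac12\omega(\zeta,\zeta')\bigr),
\qquad \omega(\zeta,\zeta')=\sum_{i=1}^n(\zeta_i\zeta'_{n+i}-\zeta_{n+i}\zeta'_i).
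\]
Distances are measured by $d(p,q)=\|q^{-1}\cdot p\|$, where $\|(\zeta,t)\|=\max\{|\zeta|,\sqrt{|t|}\}$.

The \emph{intrinsic Lipschitz graphs} of Franchi, Serapioni, and Serra Cassano \cite{FSSC} play the role in $\He^n$ that Lipschitz graphs play in Euclidean space. Those of dimension $k\leq n$ are building blocks for a theory of quantitative rectifiability, see \cite{FO,FPZ,CFZ}. Their extension property was proved by F\"assler and Orponen \cite{FO} for $k=n=1$, and by Di Donato and F\"assler \cite{DF} in general. Our purpose is to give a simpler proof of it, in the following form.

\begin{thm}[Intrinsic Lipschitz extension]\label{t:main}
Let $1\leq k\leq n$, let $\V$ be a $k$-dimensional horizontal subgroup of $\He^n$, and let $\W$ be its complementary vertical subgroup. For every $E\subset\V$ and $L\geq0$, each intrinsic $L$-Lipschitz function $\phi\colon E\to\W$ has an intrinsic $L'$-Lipschitz extension $\overline\phi\colon\V\to\W$, where
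\[
L'=10\max\{\sqrt L,L^2\}.
\]
If $k=1$, one can take $L'=10\max\{L,L^2\}$.
\end{thm}

The terminology is recalled in Section \ref{s:def}. In \cite{DF}, the constant $L'$ may depend on $k$ and $n$, and a bound of the second type is stated for $k=n=1$.

\medskip

The metric extension theorem for the pair $(\R^k,\He^n)$, see \cite{WY}, does not give Theorem \ref{t:main}, because it need not produce a graph. Graphs of low \emph{co}dimension are extended by other methods \cite{FSSC2,NY,Vi}, and in some Carnot groups even intrinsic Lipschitz curves cannot be extended \cite{AM}.

The only earlier proof of the general case known to us is that of \cite{DF}. For $k=n$, it applies the $C^{1,1}$ extension theorem of Whitney and Glaeser \cite{Gl} to the last component of $\phi$, and returns to graphs through a differential characterization. For $k<n$, where $\W$ is not commutative, it places the graph inside an $n$-dimensional one, extends that, and cuts out a $k$-dimensional subgraph using McShane's theorem. The Whitney--Glaeser theorem itself has short proofs \cite{ALM,DHLL}, and these can be inserted in the first step.

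We replace all of these steps by one construction. We attach to each $p\in\He^n$ an affine function $\ell_p$ on $\R^{2n-k}$ and a point $v(p)\in\R^{2n-k}$. Up to rescaling and a change of constants, the intrinsic Lipschitz condition for a set $\Gamma$ then says that, among the functions attached to $\Gamma$, each $\ell_p$ is the largest at $v(p)$. The extension is
\[
\overline\Gamma=\Bigl\{p\in\He^n:\ \ell_p\text{ touches }\sup_{q\in\Gamma}\ell_q\text{ from below at }v(p)\Bigr\}.
\]
This set contains $\Gamma$ and satisfies the same condition by its very definition, so no regularity has to be proved. It only remains to find a point of $\overline\Gamma$ above each point of $\V$, and this takes one minimization and the contraction principle.

\medskip

The convex analysis involved is classical. For $k=n$, our condition is the inequality of Wells \cite{We} for $1$-jets, see also \cite{LG} and Remark \ref{r:wells}. In that case the construction is a variant of two known ones: the reduction of smooth to nonsmooth convex interpolation by Taylor, Hendrickx, and Glineur \cite{THG}, and the formula of Daniilidis, Haddou, Le Gruyer, and Ley \cite{DHLL}, which regularizes a supremum of affine functions. A similar formula for Kirszbraun extensions appears in \cite{MFS}. The use of the sum of a point and a subgradient as a parameter goes back to Minty \cite{Mi} and Moreau \cite{Mo}, and handling a nonsymmetric term by a contraction is the device of Lions and Stampacchia \cite{LS}. What we add is the identity in Lemma \ref{l:affine}, which brings the noncommutative part of $\W$ into this framework.

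\medskip

The paper \cite{DF} contains a second theorem, proved there by a separate argument. It too has a short proof once Theorem \ref{t:main} is available.

\begin{thm}[Intrinsic Lipschitz corona decomposition]\label{t:coronaIntro}
Let $n\in\N$ and $0<\eta<1$. Each $1$-dimensional intrinsic $1$-Lipschitz graph in $\He^n$ has a corona decomposition whose approximating graphs are intrinsic $\eta$-Lipschitz.
\end{thm}

The precise statement is Theorem \ref{t:corona}; the case $n=1$ is due to \cite{FO}. We use the stopping-time scheme of David and Semmes \cite{DS} and the Euclidean square function estimate of Dorronsoro and Jones, and obtain each approximating graph by extending a net. Closely related results for sets, in all dimensions $k\leq n$, are the passage from corona decompositions by planes to those by graphs in \cite{FPZ}, and the use of Dorronsoro's theorem in \cite{CFZ}.

\medskip

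\textbf{Structure of the paper.} Section \ref{s:def} fixes the notation, and Section \ref{s:cones} contains two computations with cones. Theorem \ref{t:main} is proved in Section \ref{s:ext}. Section \ref{s:corona}, which is not needed for that proof, is devoted to Theorem \ref{t:coronaIntro}.

\section{Definitions}\label{s:def}

\subsection{Subgroups, coordinates, and intrinsic Lipschitz graphs}
A $k$-dimensional \emph{horizontal subgroup} is a set $\V=V\times\{0\}$, where $V\subset\R^{2n}$ is a $k$-dimensional subspace on which $\omega$ vanishes. Its \emph{complementary vertical subgroup} is $\W=V^\perp\times\R$. An orthonormal basis of $V$ can be completed to a unitary basis of $\mathbb C^n=\R^{2n}$. This gives orthonormal coordinates $\zeta=(x,y,z)\in\R^k\times\R^k\times\R^{2(n-k)}$ in which $V=\{y=0,\,z=0\}$ and
\[
\omega(\zeta,\zeta')=\ip{x}{y'}-\ip{y}{x'}+\ip{Jz}{z'},
\]
with $J$ a skew-symmetric linear isometry. If $k=n$, read $z=0$ throughout. We write points as $p=(x,y,z,t)$, so that $p^{-1}=-p$. The unique factorization $p=\pi_\V(p)\cdot\pi_\W(p)$ into elements of $\V$ and $\W$ is given by
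\[
\pi_\V(p)=(x,0,0,0),\qquad \pi_\W(p)=\bigl(0,y,z,t-\tfrac12\ip xy\bigr).
\]
For $L\geq0$, the \emph{intrinsic cone} $C(L)=\{p:\|\pi_\W(p)\|\leq L\|\pi_\V(p)\|\}$ is therefore
\begin{equation}\label{e:C}
C(L)=\bigl\{p:\ |y|^2+|z|^2\leq L^2|x|^2\ \text{ and }\ \bigl|t-\tfrac12\ip xy\bigr|\leq L^2|x|^2\bigr\}.
\end{equation}
For $\Gamma\subset\He^n$, put $\Gamma^{-1}\Gamma=\{p^{-1}\cdot p':p,p'\in\Gamma\}$. This set is invariant under inversion.

\begin{definition}
The \emph{graph map} of $\phi\colon E\subset\V\to\W$ is $\Phi(q)=q\cdot\phi(q)$, and its \emph{intrinsic graph} is $\Gamma=\Phi(E)$. Both $\phi$ and $\Gamma$ are called \emph{intrinsic $L$-Lipschitz} if $\Gamma^{-1}\Gamma\subset C(L)$.
\end{definition}

The only point of $C(L)$ with $x=0$ is the origin. Hence $\pi_\V$ is injective on \emph{any} set $\Gamma$ with $\Gamma^{-1}\Gamma\subset C(L)$, and such a set is the intrinsic graph of an intrinsic $L$-Lipschitz function on $\pi_\V(\Gamma)$. We may thus work with sets instead of functions.

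\subsection{Quadratic cones}
The following cones are better suited to the extension problem.

\begin{definition}
For $a>0$, the \emph{quadratic cone} $K(a)$ is the set of $p=(x,y,z,t)$ with
\[
|t|+\frac{|y|^2}{4a}+|z|^2\leq\frac a4|x|^2.
\]
\end{definition}

\begin{remark}\label{r:wells}
Let $k=n$, and let $\Gamma$ be the intrinsic graph of $\phi=(-G,f)$, where $G\colon E\to\R^n$ and $f\colon E\to\R$. Then $\Gamma^{-1}\Gamma\subset K(a)$ means that, for $x,x'\in E$,
\[
\bigl|f(x')-f(x)-\tfrac12\ip{G(x)+G(x')}{x'-x}\bigr|\leq\tfrac a4|x'-x|^2-\tfrac1{4a}|G(x')-G(x)|^2.
\]
This is the condition of Wells \cite{We}. It motivates the definition but is not used below.
\end{remark}

\section{Elementary properties of quadratic cones}\label{s:cones}

\subsection{Comparison with intrinsic cones}

\begin{lemma}\label{l:compare}
Let $a,L>0$.
\begin{enumerate}
\item $K(a)\subset C(\max\{a,\sqrt a\})$.
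\item If $p,p^{-1}\in C(L)$, then $p\in K(8L^2+L)$. If $k=1$, then also $p\in K(10L^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $p\in K(a)$ we have $|y|\leq a|x|$ and $|t|\leq\frac a4|x|^2$, so $|t-\frac12\ip xy|\leq a|x|^2$. Moreover, $|y|^2+|z|^2\leq\max\{4a,1\}\cdot\frac a4|x|^2\leq\max\{a^2,a\}|x|^2$.

(2) Applying \eqref{e:C} to $p$ and $-p$ gives $|t\pm\frac12\ip xy|\leq L^2|x|^2$, and hence
\begin{equation}\label{e:t}
|t|\leq L^2|x|^2\qquad\text{and}\qquad|\ip xy|\leq2L^2|x|^2.
\end{equation}
We have $|y|\leq\lambda|x|$ with $\lambda=L$. If $k=1$, then \eqref{e:t} shows that this also holds with $\lambda=2L^2$. In either case, $a:=8L^2+\lambda$ is at least $\lambda$, so
\[
|t|+\frac{|y|^2}{4a}+|z|^2\leq\Bigl(L^2+\frac\lambda4+L^2\Bigr)|x|^2=\frac a4|x|^2.\qedhere
\]
\end{proof}

\subsection{Description by affine functions}
To a point $p=(x,y,z,t)$ we attach two vectors in $\R^{2n-k}=\R^k\times\R^{2(n-k)}$ and a number,
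\[
u(p)=\Bigl(\frac{x-y}2,\ \frac{Jz}4-z\Bigr),\qquad
v(p)=\Bigl(\frac{x+y}2,\ z\Bigr),\qquad
\sigma(p)=\frac{t+\ip{u(p)}{v(p)}}2.
\]
Let $\ell_p$ be the affine function with gradient $u(p)$ that takes the value $\sigma(p)$ at $v(p)$:
\[
\ell_p(w)=\sigma(p)+\ip{u(p)}{w-v(p)},\qquad w\in\R^{2n-k}.
\]

\begin{lemma}\label{l:affine}
For all $p,p'\in\He^n$,
\begin{equation}\label{e:key}
\sigma(p^{-1}\cdot p')=\sigma(p')-\ell_p(v(p')).
\end{equation}
Consequently, a set $\Gamma\subset\He^n$ satisfies $\Gamma^{-1}\Gamma\subset K(1)$ if and only if
\begin{equation}\label{e:support}
\ell_p(v(p'))\leq\sigma(p')\qquad\text{for all }p,p'\in\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
Write $u,v$ and $u',v'$ for the vectors attached to $p=(\zeta,t)$ and $p'=(\zeta',t')$. Then
\begin{equation}\label{e:uv}
\ip u{v'}=\tfrac14\ip x{x'}-\tfrac14\ip y{y'}-\ip z{z'}+\tfrac14\omega(\zeta,\zeta').
\end{equation}
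In particular, $\frac12\omega(\zeta,\zeta')=\ip u{v'}-\ip{u'}v$. Since $u$ and $v$ are linear in $\zeta$, the group law gives
\begin{align*}
2\sigma(p^{-1}\cdot p')&=t'-t-\ip u{v'}+\ip{u'}v+\ip{u'-u}{v'-v}\\
&=\bigl(t'+\ip{u'}{v'}\bigr)-\bigl(t+\ip uv\bigr)-2\ip u{v'-v},
\end{align*}
which is \eqref{e:key}. Next, \eqref{e:uv} with $p'=p$ shows that $K(1)=\{p:|t|\leq\ip uv\}$. In other words, $p\in K(1)$ exactly when $\sigma(p)\geq0$ and $\sigma(p^{-1})\geq0$. As $\Gamma^{-1}\Gamma$ is invariant under inversion, it lies in $K(1)$ if and only if $\sigma\geq0$ on it. By \eqref{e:key}, this is \eqref{e:support}.
\end{proof}

\section{Extension results}\label{s:ext}

\subsection{The proximal map}
We need one standard fact \cite{Mo}, and include its proof.

\begin{lemma}\label{l:prox}
Let $h\colon\R^N\to(-\infty,\infty]$ be the supremum of a nonempty family of affine functions, with $h\not\equiv\infty$. There is a $1$-Lipschitz map $P\colon\R^N\to\{h<\infty\}$ such that
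\begin{equation}\label{e:prox}
h(P(c))+\ip{c-P(c)}{w-P(c)}\leq h(w)\qquad\text{for all }c,w\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
The function $w\mapsto h(w)+\frac12|w-c|^2$ is lower semicontinuous and tends to $\infty$ as $|w|\to\infty$. It therefore attains a finite minimum at some point $v=:P(c)$. Comparing with $v+\theta(w-v)$, $0<\theta<1$, and using the convexity of $h$, we get
\[
0\leq\theta\bigl(h(w)-h(v)\bigr)+\theta\ip{v-c}{w-v}+\tfrac12\theta^2|w-v|^2.
\]
Divide by $\theta$ and let $\theta\to0$ to obtain \eqref{e:prox}. Adding \eqref{e:prox} for the pairs $(c,P(c'))$ and $(c',P(c))$ gives $|P(c)-P(c')|^2\leq\ip{c-c'}{P(c)-P(c')}$, so $P$ is $1$-Lipschitz.
\end{proof}

\subsection{Extension for quadratic cones}
For quadratic cones there is no loss in the constant.

\begin{thm}\label{t:quadratic}
Let $a>0$. Every nonempty $\Gamma\subset\He^n$ with $\Gamma^{-1}\Gamma\subset K(a)$ is contained in a set $\overline\Gamma$ with $\overline\Gamma{}^{-1}\overline\Gamma\subset K(a)$ and $\pi_\V(\overline\Gamma)=\V$.
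\end{thm}

\begin{proof}
The automorphism $(x,y,z,t)\mapsto(x,y/a,z/\sqrt a,t/a)$ preserves $x$ and maps $K(a)$ onto $K(1)$, so we may assume that $a=1$. Define
\[
h=\sup_{q\in\Gamma}\ell_q\qquad\text{and}\qquad
\overline\Gamma=\bigl\{p\in\He^n:\ \ell_p\leq h\ \text{ and }\ \sigma(p)=h(v(p))\bigr\}.
\]
If $p\in\Gamma$, then $\ell_p\leq h$, and \eqref{e:support} shows that $h(v(p))=\ell_p(v(p))=\sigma(p)$. Thus $\Gamma\subset\overline\Gamma$ and $h\not\equiv\infty$. If $p,p'\in\overline\Gamma$, then
\[
\ell_p(v(p'))\leq h(v(p'))=\sigma(p'),
\]
so $\overline\Gamma{}^{-1}\overline\Gamma\subset K(1)$ by Lemma \ref{l:affine}.

Now fix $x\in\R^k$. We have to find $y,z,t$ with $(x,y,z,t)\in\overline\Gamma$. Let $P=(P_1,P_2)$ be the map of $\R^k\times\R^{2(n-k)}$ given by Lemma \ref{l:prox}. The map $z\mapsto P_2(x,\frac14Jz)$ is $\frac14$-Lipschitz, so it has a fixed point $z$. Put $c=(x,\frac14Jz)$ and $y=2P_1(c)-x$. For every $t$, the point $p=(x,y,z,t)$ satisfies
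\[
v(p)=P(c)\qquad\text{and}\qquad u(p)+v(p)=c.
\]
Choose $t$ so that $\sigma(p)=h(P(c))$. Then $\ell_p(w)$ is the left-hand side of \eqref{e:prox}. Hence $\ell_p\leq h$, and $p\in\overline\Gamma$.
\end{proof}

\subsection{Extension of intrinsic Lipschitz graphs}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that the intrinsic graph $\Gamma$ of $\phi$ is nonempty. If $L=0$, then $\Gamma^{-1}\Gamma\subset C(0)=\V$, so $\Gamma$ lies in a coset $p\cdot\V$, which is an intrinsic $0$-Lipschitz graph over $\V$.

If $L>0$, let $a=10L^2$ when $k=1$, and $a=8L^2+L$ otherwise. Then $\Gamma^{-1}\Gamma\subset K(a)$ by Lemma \ref{l:compare}(2). By Lemma \ref{l:compare}(1), the set $\overline\Gamma\supset\Gamma$ from Theorem \ref{t:quadratic} is an intrinsic $\max\{a,\sqrt a\}$-Lipschitz graph over all of $\V$. In both cases $\max\{a,\sqrt a\}\leq L'$.
\end{proof}

\section{Corona decomposition for $1$-dimensional graphs}\label{s:corona}

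\subsection{Coronizations for Euclidean Lipschitz maps}
Let $\calD$ be the family of half-open dyadic intervals in $\R$. For $Q\in\calD$, let $\lambda Q$ be the closed concentric interval of length $\lambda|Q|$.

\begin{definition}
A family $\mathcal A\subset\calD$ is \emph{Carleson} with constant $C$ if $\sum_{Q\in\mathcal A,\,Q\subset Q_0}|Q|\leq C|Q_0|$ for all $Q_0\in\calD$. A \emph{tree} is a family $\calT\subset\calD$ with a largest element $R$, its \emph{top}, such that for each $Q\in\calT$ the family contains all dyadic intervals between $Q$ and $R$, and either both children of $Q$ or neither. A \emph{coronization} with constant $C$ is a partition of $\calD$ into a family of \emph{bad} intervals and a collection of trees, such that the bad intervals and the tops both form Carleson families with constant $C$.
\end{definition}

We use the following estimate of Dorronsoro \cite{Do} and Jones \cite{Jo}; see also \cite{Or}. If $g\colon\R\to\R^N$ is $1$-Lipschitz and $\beta(Q)=|Q|^{-1}\inf_{A\text{ affine}}\sup_{9Q}|g-A|$, then
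\begin{equation}\label{e:jones}
\sum_{Q\in\calD,\,Q\subset Q_0}\beta(Q)^2|Q|\leq C(N)|Q_0|,\qquad Q_0\in\calD.
\end{equation}
(The usual statement has $N=1$ and $3Q$ in place of $9Q$. Apply it to the components of $g$ and to the grandparent of $Q$.) The next lemma is a standard consequence. We write $m_Q$ for the mean of $\dot g$ over $Q$.

\begin{lemma}\label{l:trees}
Let $g\colon\R\to\R^N$ be $1$-Lipschitz and $0<\eps\leq\frac12$. There is a coronization with constant $C(N,\eps)$ such that, whenever $Q$ belongs to a tree with top $R$, we have $|m_Q-m_R|\leq2\eps$ and
\begin{equation}\label{e:flat}
|g(s')-g(s)-(s'-s)m_Q|\leq\eps^2|Q|,\qquad s,s'\in9Q.
\end{equation}
\end{lemma}

\begin{proof}
Call $Q$ bad if its closure contains $0$ or if \eqref{e:flat} fails, and good otherwise. There are two intervals of the first kind of each length. The left-hand side of \eqref{e:flat} is at most $20\beta(Q)|Q|$. Hence the bad intervals are Carleson by \eqref{e:jones}.

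A good interval $Q$ has only finitely many good ancestors, so we can assign to it a top $R(Q)$ by induction. Let $S$ be the parent of $Q$. Put $R(Q)=R(S)$ if $S$ and both its children are good and $|m_S-m_{R(S)}|\leq\eps$. Otherwise put $R(Q)=Q$. The intervals with a given top form a tree. If $Q\neq R(Q)$, then \eqref{e:flat} for $S$ gives $|m_Q-m_S|\leq2\eps^2$, so $|m_Q-m_{R(Q)}|\leq2\eps$.

Call a good interval $S$ \emph{tilted} if $|m_S-m_{R(S)}|>\eps$. Every top has a bad parent, a bad sibling, or a tilted parent, so it remains to show that the tilted intervals are Carleson. They are minimal in their trees, so those in one tree are disjoint. Fix $Q_0\in\calD$. The tilted $S\subset Q_0$ with $R(S)\not\subset Q_0$ belong to a single tree and have total length at most $|Q_0|$. For the others, use the martingale differences $\Delta_Q=\sum_{Q'\text{ child of }Q}(m_{Q'}-m_Q)\mathbf 1_{Q'}$, which are orthogonal in $L^2$. The sum of $\Delta_Q$ over the nonminimal intervals of a tree $\calT$ equals $m_S-m_{R(S)}$ on each minimal $S\in\calT$. Therefore
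\[
\eps^2\sum_{S\in\calT\text{ tilted}}|S|\leq\sum_{Q\in\calT}\|\Delta_Q\|_2^2.
\]
Summed over the trees with top in $Q_0$, the right-hand side is at most $\int_{Q_0}|\dot g|^2\leq|Q_0|$.
\end{proof}

\subsection{Approximation by intrinsic Lipschitz graphs}
Let $k=1$ and identify $\V$ with $\R$. By the \emph{horizontal part} of a map into $\W$ we mean its $(y,z)$-component.

\begin{thm}\label{t:corona}
Let $n\in\N$ and $0<\eta<1$, and let $\phi\colon\V\to\W$ be intrinsic $1$-Lipschitz. There is a coronization with constant $C(n,\eta)$ and, for each of its trees $\calT$, an intrinsic Lipschitz map $\phi_\calT\colon\V\to\W$ with the following properties.
\begin{enumerate}
\item The intrinsic graph of $\phi_\calT$ is an intrinsic $\eta$-Lipschitz graph over some $1$-dimensional horizontal subgroup $\V_\calT$.
\item The horizontal part of $\phi_\calT$ is the sum of a linear $1$-Lipschitz map and an $\eta$-Lipschitz map.
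\item $d(\phi(s),\phi_\calT(s))\leq\eta|Q|$ for all $Q\in\calT$ and $s\in2Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\eps$ be the largest power of $2$ with $\eps\leq10^{-6}\eta^2$. Apply Lemma \ref{l:trees} to the horizontal part $g$ of $\phi$, which is $1$-Lipschitz. Fix a tree $\calT$ with top $R$, and put
\[
e=(1,m_R)\in\R^{2n},\qquad\V_\calT=\R e\times\{0\},\qquad E=\bigcup_{Q\in\calT}\bigl(3Q\cap\eps|Q|\Z\bigr).
\]
Note that $1\leq|e|\leq\sqrt2$ and $E\subset3R$. We will show that $\Phi(E)$ is an intrinsic Lipschitz graph with small constant over a subset of $\V_\calT$, and then extend it.

Let $s,s'\in E$ with $\delta:=s'-s>0$. The grids $\eps|Q|\Z$ are nested, so there is $Q\in\calT$ such that $\delta\geq\eps|Q|$ and one of the two points lies in $3Q$. Let $I\in\calT$ be the smallest interval containing $Q$ with $3|I|\geq\delta$. Then $[s,s']\subset9I$ and $|I|\leq\delta/\eps$. For $r\in[s,s']$, write
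\[
\Phi(s)^{-1}\cdot\Phi(r)=(\gamma(r),\tau(r)),\qquad\gamma(r)=(r-s)e+\rho(r).
\]
Lemma \ref{l:trees} gives $|\rho|\leq\eps^2|I|+2\eps\delta\leq3\eps\delta$ on $[s,s']$. The last coordinate of $\Phi(r)^{-1}\cdot\Phi(r')$ is
\[
\tau(r')-\tau(r)-\tfrac12\omega\bigl(\gamma(r),\gamma(r')-\gamma(r)\bigr),
\]
and by \eqref{e:t} its modulus is at most $|r'-r|^2$. Hence $\tau$ is Lipschitz on $[s,s']$, and almost everywhere
\[
2\dot\tau=\omega(\gamma,\dot\gamma)=(r-s)\,\omega(e,\dot\rho)+\omega(\rho,\dot\gamma).
\]
Integrating the first term by parts and using $|\dot\gamma|\leq\sqrt2$, we find $|\tau(s')|\leq7\eps\delta^2$.

In coordinates adapted to $\V_\calT$, the point $\Phi(s)^{-1}\cdot\Phi(s')$ and its inverse thus satisfy $\delta/2\leq|x|\leq2\delta$, $|(y,z)|\leq3\eps\delta$, and $|t|\leq7\eps\delta^2$. By \eqref{e:C}, the set $\Phi(E)$ is an intrinsic $7\sqrt\eps$-Lipschitz graph over a subset of $\V_\calT$. Theorem \ref{t:main} extends it to an intrinsic $\kappa$-Lipschitz graph $\Gamma_\calT$ over $\V_\calT$, where $\kappa=70\sqrt\eps\leq\eta/12$.

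We return to the original coordinates and write $\Gamma_\calT$ as a graph over $\V$. Let $p_\mu$ be the point of $\Gamma_\calT$ above $(\mu e,0)$. By \eqref{e:C} and \eqref{e:t},
\[
p_\mu^{-1}\cdot p_{\mu+\nu}=(\nu e+\xi,t),\qquad\text{with }|\xi|\leq2\kappa|\nu|\text{ and }|t|\leq2\kappa^2\nu^2.
\]
The $x$-coordinate of this point is $X=\nu+\xi_1$, and $|X-\nu|\leq|\nu|/2$. So the $x$-coordinate of $p_\mu$ depends bijectively on $\mu\in\R$, and $\Gamma_\calT$ is the intrinsic graph of a map $\phi_\calT\colon\V\to\W$. Furthermore,
\[
|\nu e+\xi-Xe|\leq3|\xi|\leq12\kappa|X|\leq\eta|X|\qquad\text{and}\qquad\|p_\mu^{-1}\cdot p_{\mu+\nu}\|\leq2|\nu|\leq4|X|.
\]
The first inequality gives (2), with linear part $s\mapsto s\,m_R$. The second shows that the graph map $\Phi_\calT$ is $4$-Lipschitz, so that $\phi_\calT$ is intrinsic Lipschitz. Property (1) holds by construction. Finally, $\Phi$ is $2$-Lipschitz and agrees with $\Phi_\calT$ on $E$, and each $s\in2Q$, $Q\in\calT$, is within $\eps|Q|$ of $E$. Hence
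\[
d(\phi(s),\phi_\calT(s))=d(\Phi(s),\Phi_\calT(s))\leq6\eps|Q|\leq\eta|Q|.\qedhere
\]
\end{proof}

\end{document}
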